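\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\dA}{\,\diff A}
\newcommand{\dbar}{{\overline{\partial}}}
\newcommand{\setS}{{\mathcal S}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Berezin measures and peak polynomials]
{Gaussian convergence of Berezin measures by explicit peak polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the polynomials of degree less than $n$, normed in
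$L^2(\e^{-mQ}\diff A)$. Ameur, Hedenmalm and Makarov proved that the Berezin
measure rooted at a bulk point tends to a point mass, and that after rescaling it
tends to the standard Gaussian in total variation. We give a short proof for
$\calC^2$-smooth $Q$, with uniformity on compact parts of the bulk. It needs no
$\dbar$-estimates, no regularity theory for the obstacle problem, and no kernel
expansion. Instead we write down a polynomial peaking at the root, as a product
of linear factors and a Taylor polynomial.

For real-analytic $Q$, the same construction and one integration by parts also give
the two-term expansion of the reproducing kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Berezin measures.}
Let $Q$ be a real function on $\C$, let $m>0$, and put
\[
\langle u,v\rangle=\int_\C u\bar v\,\e^{-mQ}\dA,\qquad
\|u\|^2=\langle u,u\rangle,\qquad \diff A=\diff x\,\diff y/\pi .
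\]
The analytic polynomials of finite norm and of degree less than $n$ form a Hilbert
space $H_{m,n}$, with reproducing kernel $K_{m,n}$. The \textit{Berezin measure}
$B^{\langle w\rangle}_{m,n}$ rooted at $w$ is the probability measure with density
\[
\beta^{\langle w\rangle}_{m,n}(z)=\frac{|K_{m,n}(z,w)|^2}{K_{m,n}(w,w)}\,\e^{-mQ(z)}.
\]
It is the quantum counterpart of a particle placed at $w$. Its semiclassical limit
in the bulk was determined by Ameur, Hedenmalm and Makarov \cite{AHM}, and the
purpose of this note is to prove their theorem in an elementary way.

\subsection{The weight and its bulk.}\label{weight}
Throughout, $\tau>0$ is fixed, $Q\in\calC^2(\C)$, and, as in \cite{AHM},
\begin{equation}\label{gro}
\liminf_{z\to\infty}\frac{Q(z)}{\log|z|^2}>\tau .
\end{equation}
In particular $\e^{-Q/\tau}$ is integrable. The theorems below are insensitive to an
additive constant in $Q$, so we assume that $Q\ge1$.

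Write $\SH_\tau$ for the class of subharmonic functions on $\C$ which are at most
$\tau\log|z|^2+\calO(1)$ near infinity. With $\Delta=\partial\dbar$, define
\[
\wh Q=\sup\{f\in\SH_\tau;\ f\le Q\},\qquad \setS_\tau=\{\wh Q=Q\},\qquad
X=\{\Delta Q>0\}.
\]
The \textit{bulk} is the open set $\setS_\tau^\circ\cap X$.

All we need to know about $\wh Q$ is that it belongs to $\SH_\tau$. Indeed, by the
maximum principle every competitor satisfies
$f(z)\le\max_{|\zeta|\le1}Q(\zeta)+\tau\log_+|z|^2$. The upper semicontinuous
regularization of $\wh Q$ is therefore in $\SH_\tau$. It lies below the continuous
function $Q$, so it equals $\wh Q$. Together with \eqref{gro}, this also shows that
$\setS_\tau$ is compact.

\subsection{Notation.}
The open disk with centre $w$ and radius $r$ is $\D(w;r)$, and $\Pi$ is the
orthogonal projection of $L^2(\e^{-mQ}\diff A)$ onto $H_{m,n}$. For $f$ defined on a
set $D$, the symbol $f\one_D$ denotes its extension by zero. The letters $c$ and $C$
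stand for positive constants.

\section{Main results}

\subsection{Gaussian convergence.}
For $w\in X$, the rescaled Berezin density is
\[
\wh\beta^{\langle w\rangle}_{m,n}(\xi)=\frac1{m\Delta Q(w)}\,
\beta^{\langle w\rangle}_{m,n}\bigg(w+\frac{\xi}{\sqrt{m\Delta Q(w)}}\bigg).
\]
The following statement contains the main result of \cite{AHM}, namely Theorems 2.3
and 2.6 there. (The second of these is stated in \cite{AHM} for weights which are
real-analytic near $\setS_\tau$.)

\begin{thm}\label{main}
Let $\Sigma$ be a compact subset of $\setS_\tau^\circ\cap X$. Suppose that
$m\to\infty$ and $\liminf n/m\ge\tau$, as is the case when $n\ge m\tau-M$ with $M$
fixed. Then, uniformly for $w\in\Sigma$,
\begin{equation}\label{gauss}
\int_\C\Big|\wh\beta^{\langle w\rangle}_{m,n}(\xi)-\e^{-|\xi|^2}\Big|\dA(\xi)\to0,
\end{equation}
and $\int f\,\diff B^{\langle w\rangle}_{m,n}\to f(w)$ for every bounded continuous
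function $f$.
\end{thm}

\begin{proof} See Sect.~\ref{sgauss}. \end{proof}

\subsection{The kernel expansion.}
In \cite{AHM} the convergence is deduced from an expansion of $K_{m,n}$, which is
Theorem 2.8 there. We do not use that expansion, but our method proves it at little
extra cost. Where $Q$ is real-analytic and $\Delta Q>0$, let $\psi$ be the
holomorphic function of two variables with $\psi(z,\bar z)=Q(z)$, and set
\[
b_0=\partial_1\partial_2\psi,\qquad
b_1=\frac12\,\partial_2\Big(\frac{\partial_1b_0}{b_0}\Big),\qquad
K^1_m(z,w)=(mb_0+b_1)(z,\bar w)\,\e^{m\psi(z,\bar w)}.
\]

\begin{thm}\label{expansion}
Let $M\ge0$, and let $Q$ be real-analytic near a compact set
$\Sigma\subset\setS_\tau^\circ\cap X$. There are $\eps,C>0$, depending only on $Q$,
$\tau$, $\Sigma$ and $M$, such that
\begin{equation}\label{exp}
\big|K_{m,n}(z,w)-K^1_m(z,w)\big|\,\e^{-m(Q(z)+Q(w))/2}\le C/m
\end{equation}
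whenever $m\ge1$, $n\ge m\tau-M$, $z_0\in\Sigma$ and $z,w\in\D(z_0;\eps)$.
\end{thm}

\begin{proof} See Sect.~\ref{sexp}. \end{proof}

\begin{rem}
The statement in \cite{AHM} does not record that $C$ depends on $\Sigma$, but this
dependence is unavoidable. For $Q=|z|^2$, $\tau=1$ and $m=n$, a constant independent
of $\Sigma$ would give \eqref{exp} at $z=w=1$ by continuity, whereas
$K_{m,m}(1,1)\e^{-m}\sim m/2$ and $K_m^1(1,1)\e^{-m}=m$.
\end{rem}

\subsection{Earlier proofs; the idea of this one.}
The proof in \cite{AHM} follows Berman \cite{B1}. It combines the local kernels of
Berman, Berndtsson and Sj\"ostrand \cite{BBS} with a version of H\"ormander's
$\dbar$-estimate for solutions of restricted growth. Two shorter routes are known.
The appendix of \cite{AHM2} obtains the leading term of the kernel for real-analytic
$Q$ by an integration by parts. Berman \cite[Th.~1.1]{B2} finds the scaling limit of
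the kernel for $\calC^{1,1}$ weights in any dimension. By Scheff\'e's lemma such a
limit yields \eqref{gauss} at a fixed point, so we claim no novelty for the weaker
smoothness assumption. Both routes go back to Tian's peak sections \cite{Ti}: a local
holomorphic function is cut off, and then made into a polynomial by an $L^2$
existence theorem for $\dbar$.

We keep the idea of a peak function and dispense with the existence theorem. Taking a
maximum makes a multiple of $\wh Q$ harmonic near the root. Any discretization of the
resulting Riesz measure gives a polynomial of the right size there, up to a factor
$\e^{o(m)}$. This is very crude, but the discrepancy is holomorphic in a fixed disk,
so its Taylor polynomial of degree $\delta m$ removes it with an exponentially small
error. Theorem \ref{main} then follows from the mean value property and dominated
convergence. Apart from basic function theory, the only input is the classical
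representation \eqref{riesz}.

Discretizing a potential and adding a correcting factor of low degree are familiar
devices in weighted approximation; see Totik \cite{To}, and Pritsker and Varga
\cite{PV} for the approximation of analytic functions. Closest to our setting,
Cronvall and Wennman \cite{CW} discretize a Riesz mass along a curve in their
construction of polynomials peaking at edge points. The point here is that in the
bulk no quantitative control of the discretization is needed. The computation in
Lemma \ref{local} is a one-variable form of the negligible amplitudes of \cite{BBS},
and carries the integration by parts of \cite{AHM2} one order further.

The construction is special to one complex variable. We do not discuss the
off-diagonal damping or the exterior harmonic measure limit, which are separate
theorems in \cite{AHM}.

\section{Preparatory lemmas}\label{speak}

\subsection{Preliminaries.}
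We use the Riesz--Hadamard representation, see \cite[Sect.~4.2]{HK}. If $v$ is
subharmonic in $\C$, of order less than one, and harmonic in $\D(0;R)$, then there is
a positive measure $\mu$ on $\{|\zeta|\ge R\}$ with
\begin{equation}\label{riesz}
v(z)=v(0)+\int\log|1-z/\zeta|^2\,\diff\mu(\zeta),\qquad z\in\C.
\end{equation}
If $v\in\SH_\sigma$, averaging over large circles shows that $\mu(\C)\le\sigma$.
Substituting $s=1/\zeta$ and placing any missing mass at $s=0$, we get a probability
measure $\nu$ on the disk $|s|\le1/R$ such that
\begin{equation}\label{rep}
v(z)=v(0)+\sigma\int\log|1-sz|^2\,\diff\nu(s),\qquad z\in\C.
\end{equation}

In this section we assume that $0\in\setS_\tau^\circ$, and that $V$ is a harmonic
function near $0$ satisfying
\begin{equation}\label{touch}
V(0)=Q(0),\qquad V<Q\quad\text{in a punctured neighbourhood of }0.
\end{equation}

\subsection{A product of linear factors.}

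\begin{lem}\label{rough}
There are numbers $\sigma<\tau$ and $r_0>0$, and polynomials $P_m$ of degree at most
$\sigma m$, such that $v_m=m^{-1}\log|P_m|^2$ has the following properties.
\begin{enumerate}
\item[(i)] On the disk $|z|\le r_0$ we have $V\le Q$, and $v_m\to V$ uniformly as
$m\to\infty$.
\item[(ii)] For each $r>0$ there is $c>0$ such that $v_m\le(1-c)Q$ on $\{|z|\ge r\}$
for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a closed disk $U\subset\setS_\tau$, centred at $0$ and contained in the
neighbourhood in \eqref{touch}. Choose $t\in(0,1)$ so that $tQ>V$ on $\partial U$,
and put
\[
\sigma=t\tau,\qquad
v=\begin{cases}\max\{t\wh Q,V\}&\text{on }U,\\ t\wh Q&\text{on }\C\setminus U.\end{cases}
\]
Since $\wh Q=Q$ on $U$, we have $v=t\wh Q$ near $\partial U$, and so $v\in\SH_\sigma$.
Since $tQ<Q$, we have $v<Q$ on $\C\setminus\{0\}$, and $v=V$ on some disk
$\D(0;2r_0)$. Thus \eqref{rep} holds with $R=2r_0$.

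Let $N=\lfloor\sigma m\rfloor$. Choose points $s_1,\dots,s_N$ in the disk
$|s|\le1/R$, depending on $m$, such that $N^{-1}\sum\delta_{s_j}\to\nu$ weakly. (Cut
the disk into small pieces and round their masses to multiples of $1/N$.) Define
\[
P_m(z)=\e^{mv(0)/2}\prod_{j=1}^N(1-s_jz).
\]
The function $\log|1-sz|^2$ is uniformly continuous for $|s|\le1/R$, $|z|\le r_0$.
Hence $v_m\to v=V$ uniformly for $|z|\le r_0$, which gives (i).

Suppose that (ii) fails. Then, along some sequence $m\to\infty$, there are points
$z_m\to z\in\C\cup\{\infty\}$, with $z\ne0$, such that
$v_m(z_m)\ge(1-o(1))Q(z_m)$. The case $z=\infty$ is excluded by \eqref{gro}, because
$v_m(z_m)\le v(0)+2\sigma\log(1+|z_m|/R)$. If $z$ is finite, weak convergence gives,
for each $\eta>0$,
\[
Q(z)\le\limsup v_m(z_m)\le v(0)+\sigma\int\log\big(|1-sz|^2+\eta\big)\,\diff\nu(s).
\]
Letting $\eta\downarrow0$ we obtain $Q(z)\le v(z)$, a contradiction.
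\end{proof}

\subsection{Correction by a Taylor polynomial.}
From now on, limits are taken along a sequence of triples $(m,n,w)$ such that
\begin{equation}\label{seq}
m\to\infty,\qquad\liminf n/m\ge\tau,\qquad w\to0.
\end{equation}

\begin{lem}\label{peak}
Fix $r\in(0,r_0/3]$ and put $D=\D(w;r)$. For each term of the sequence let $f$ be
holomorphic in $\D(0;3r)$, and suppose that $|f|^2\le\e^{mV+o(m)}$ uniformly there.
Then $g=f\one_D$ satisfies $\|g-\Pi g\|=\calO(\e^{-\kappa m})$ for some $\kappa>0$.
\end{lem}

\begin{proof}
We may assume that $|w|<r/2$. By (ii), there is $c>0$ such that
$|P_m|^2\le\e^{(1-c)mQ}$ outside $D$ for large $m$. By \eqref{gro} and $Q\ge1$, we
can fix $\delta>0$ with
\[
\sigma+\delta<\tau\qquad\text{and}\qquad
\delta\log(1+|z|/r)\le cQ(z)/4,\quad z\in\C.
\]
Let $T$ be the Taylor polynomial of $f/P_m$ at $w$ of degree $\lfloor\delta m\rfloor$.
Then $p=P_mT$ has degree less than $n$ for large $m$.

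By (i), $f/P_m$ is holomorphic and bounded by $\e^{o(m)}$ in $\D(w;2r)$. Its $j$-th
Taylor coefficient is therefore at most $\e^{o(m)}(2r)^{-j}$, uniformly in $j$.
Summing geometric series, we find
\[
|T-f/P_m|\le\e^{o(m)}2^{-\delta m}\quad\text{on }D,\qquad
|T(z)|\le\e^{o(m)}(1+|z|/r)^{\delta m}\quad\text{on }\C.
\]
Since $|P_m|^2\le\e^{mQ+o(m)}$ on $D$ by (i), it follows that
\[
|p-g|^2\e^{-mQ}\le\e^{o(m)}\cdot
\begin{cases}4^{-\delta m}&\text{on }D,\\ \e^{-cmQ/2}&\text{on }\C\setminus D.\end{cases}
\]
For large $m$ we have $\e^{-cmQ/2}\le\e^{1/\tau-cm/2}\e^{-Q/\tau}$, and the last
factor is integrable. Hence $p\in H_{m,n}$, and $\|g-\Pi g\|\le\|g-p\|$ is
exponentially small.
\end{proof}

\section{Gaussian convergence}\label{sgauss}

\subsection{Preliminaries.}
We write Taylor's formula at $w$ in the form
\begin{equation}\label{taylor}
\begin{split}
Q(z)&=2\re h_w(z)+\Delta Q(w)|z-w|^2+R_w(z),\\
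h_w(z)&=\tfrac12Q(w)+\partial Q(w)(z-w)+\tfrac12\partial^2Q(w)(z-w)^2.
\end{split}
\end{equation}
Here $R_w(z)=o(|z-w|^2)$ as $z-w\to0$, locally uniformly in $w$.

\subsection{The proof of Theorem \ref{main}.}
Since $\Sigma$ is compact, it is enough to prove \eqref{gauss} along sequences for
which $w$ converges to a point of $\Sigma$. After a translation this point is $0$,
and \eqref{seq} holds.

Write $a=\Delta Q(w)$, so that $a\to\Delta Q(0)>0$. By \eqref{taylor}, the function
$V=2\re h_0$ satisfies \eqref{touch}. Fix $r\le r_0/3$ so small that
$|R_w(z)|\le a|z-w|^2/2$ on $D=\D(w;r)$ for large $m$. We compare the two functions
\[
g=\sqrt{ma}\;\e^{mh_w}\one_D\qquad\text{and}\qquad\gamma=g\,\e^{mR_w}.
\]

The first is nearly a polynomial. Indeed, $h_w\to h_0$ locally uniformly, so Lemma
\ref{peak} gives $\|g-\Pi g\|\to0$.

The second represents evaluation at $w$ exactly. For $u\in H_{m,n}$, \eqref{taylor}
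and the mean value property give
\[
\langle u,\gamma\rangle=\sqrt{ma}\int_Du\,\e^{-mh_w}\,\e^{-ma|z-w|^2}\dA(z)
=\lambda\,u(w),
\]
with $\lambda>0$ independent of $u$. This means that
$\Pi\gamma=\lambda K_{m,n}(\cdot,w)$.

Finally, the two are close. Substitute $z=w+\xi/\sqrt{ma}$. Then $mR_w\to0$ for each
fixed $\xi$, and $|mR_w|\le|\xi|^2/2$ for $|\xi|<r\sqrt{ma}$. In this range,
\begin{align*}
|g|^2\e^{-mQ}\dA(z)&=\e^{-mR_w}\,\e^{-|\xi|^2}\dA(\xi),\\
|\gamma-g|^2\e^{-mQ}\dA(z)&=\big(\e^{mR_w/2}-\e^{-mR_w/2}\big)^2\,\e^{-|\xi|^2}\dA(\xi),
\end{align*}
and outside it both left sides vanish. Both densities on the right are dominated by
$\e^{-|\xi|^2/2}$, so they converge in $L^1$ to $\e^{-|\xi|^2}$ and to $0$,
respectively. In particular, $\|g\|\to1$ and $\|\gamma-g\|\to0$.

These three facts give
\[
\|\lambda K_{m,n}(\cdot,w)-g\|\le\|\Pi(\gamma-g)\|+\|\Pi g-g\|\to0 .
\]
As $\|g\|\to1$, the unit vector $k=K_{m,n}(\cdot,w)/\sqrt{K_{m,n}(w,w)}$ also
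satisfies $\|k-g\|\to0$. Now $\beta^{\langle w\rangle}_{m,n}=|k|^2\e^{-mQ}$, so by
the Cauchy--Schwarz inequality
\[
\int_\C\Big|\beta^{\langle w\rangle}_{m,n}-|g|^2\e^{-mQ}\Big|\dA
\le\|k-g\|\,(1+\|g\|)\to0 .
\]
We have seen that the rescaling of $|g|^2\e^{-mQ}$ tends to $\e^{-|\xi|^2}$ in $L^1$,
so \eqref{gauss} follows.

For bounded continuous $f$, \eqref{gauss} and dominated convergence give, uniformly
for $w\in\Sigma$,
\[
\int f\,\diff B^{\langle w\rangle}_{m,n}
=\int_\C f\bigg(w+\frac{\xi}{\sqrt{m\Delta Q(w)}}\bigg)\e^{-|\xi|^2}\dA(\xi)+o(1)
=f(w)+o(1).
\]
This completes the proof. \hfill$\qed$

\section{The expansion for real-analytic weights}\label{sexp}

\subsection{Preliminaries.}
Let $m\ge1$, let $z$ lie in a fixed compact set, and let $u\in L^2(\e^{-mQ}\diff A)$
be holomorphic in $\D(z;m^{-1/2})$. On that disk $m|Q-2\re h_z|\le C$, by
\eqref{taylor}. The sub-mean inequality for $|u\e^{-mh_z}|^2$ thus gives the standard
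bound
\begin{equation}\label{point}
|u(z)|\,\e^{-mQ(z)/2}\le C\sqrt m\,\|u\|.
\end{equation}
In particular, $K_{m,n}(z,z)\e^{-mQ(z)}\le Cm$ for all $n$.

Suppose now that $0\in\setS_\tau^\circ\cap X$ and that $Q$ is real-analytic near $0$.
Since $Q$ is real, $\overline{\psi(z,\bar w)}=\psi(w,\bar z)$, and likewise for $b_0$
and $b_1$. The second difference
$\psi(z,\bar z)-\psi(z,\bar w)-\psi(w,\bar z)+\psi(w,\bar w)$ equals $|z-w|^2$ times
an average of $b_0$, and $b_0(0,0)=\Delta Q(0)>0$. Hence, for $z,w$ near $0$,
\begin{equation}\label{phase}
2\re\psi(z,\bar w)\le Q(z)+Q(w)-2c|z-w|^2 .
\end{equation}

\subsection{An integration by parts.}

\begin{lem}\label{local}
Fix a sufficiently small $r>0$. For $|w|<r$ and $m\ge1$, put $D=\D(w;r)$ and
$G=K^1_m(\cdot,w)\one_D$. Then, with $C$ independent of $m$, $n$ and $w$,
\[
\|K_{m,n}(\cdot,w)-\Pi G\|\le Cm^{-3/2}\e^{mQ(w)/2}.
\]
\end{lem}

\begin{proof}
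We work near the origin in the variables $(z,w,\eta)\in\C^3$, with $b_0$ and $b_1$
evaluated at $(w,\eta)$. The function
\[
\theta=\partial_2\psi(z,\eta)-\partial_2\psi(w,\eta)
=(z-w)b_0+\tfrac12(z-w)^2\partial_1b_0+\cdots
\]
is $z-w$ times a zero-free holomorphic function. Define
\[
\alpha_0=\frac{b_0}\theta,\qquad
\alpha_1=\frac{b_1+\partial_\eta\alpha_0}\theta,\qquad
\alpha=\alpha_0+\frac{\alpha_1}m .
\]
Up to a holomorphic multiple of $z-w$, the function $\alpha_0$ equals
$(z-w)^{-1}-\partial_1b_0/(2b_0)$. By the definition of $b_1$, the numerator of
$\alpha_1$ is thus holomorphic and vanishes for $z=w$. So $\alpha_1$ is holomorphic,
and $(z-w)\alpha$ is holomorphic and equal to $1$ for $z=w$.

Now put $\eta=\bar z$ and $E(z)=\e^{m(\psi(w,\bar z)-Q(z))}$. Then $E(w)=1$ and
$\dbar E=-m\theta E$. For $z\in D\setminus\{w\}$ it follows that
\[
-\dbar(\alpha E)=(m\theta\alpha-\partial_\eta\alpha)E
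=(mb_0+b_1)E-m^{-1}(\partial_\eta\alpha_1)E,
\]
and here $(mb_0+b_1)E=\overline{G}\,\e^{-mQ}$. For $u\in H_{m,n}$, the
Cauchy--Pompeiu formula applied to $(z-w)u\alpha E$ therefore reads
\[
u(w)-\langle u,G\rangle=\frac1{2\pi\mathrm i}\int_{\partial D}u\alpha E\,\diff z
-\frac1m\int_Du\,(\partial_\eta\alpha_1)E\dA .
\]
By \eqref{phase}, $|E|\le\e^{m(Q(w)-Q(z))/2}\e^{-cm|z-w|^2}$. Also, $\alpha$ is
uniformly bounded on $\partial D$, and $\partial_\eta\alpha_1$ on $D$. We use
\eqref{point} in the first integral and the Cauchy--Schwarz inequality in the second,
and get
\[
|u(w)-\langle u,G\rangle|\le
C\big(\sqrt m\,\e^{-cmr^2}+m^{-3/2}\big)\e^{mQ(w)/2}\|u\|.
\]
The left side is $|\langle u,K_{m,n}(\cdot,w)-\Pi G\rangle|$, so it remains to take
$u=K_{m,n}(\cdot,w)-\Pi G$.
\end{proof}

\subsection{The proof of Theorem \ref{expansion}.}
Suppose that no $\eps$ and $C$ will do. By compactness, there is then a sequence of
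quadruples $(m,n,z,w)$, with $m\ge1$ and $n\ge m\tau-M$, along which $z$ and $w$ tend
to the same point of $\Sigma$, while $m$ times the left side of \eqref{exp} tends to
infinity. We translate that point to $0$. By \eqref{point} and \eqref{phase}, the
left side of \eqref{exp} is $\calO(m)$. Hence $m\to\infty$, and \eqref{seq} holds.

By \eqref{phase}, the function $V=2\re\psi(\cdot,0)-Q(0)$ satisfies \eqref{touch}.
Fix a small $r>0$. Since $\psi(\cdot,\bar w)\to\psi(\cdot,0)$ uniformly on
$\D(0;3r)$, Lemma \ref{peak} applies to $f=\e^{-mQ(w)/2}K^1_m(\cdot,w)$. Together
with Lemma \ref{local}, it gives
\[
\|K_{m,n}(\cdot,w)-G\|\le\|K_{m,n}(\cdot,w)-\Pi G\|+\|\Pi G-G\|
\le Cm^{-3/2}\e^{mQ(w)/2}.
\]
For large $m$ we have $\D(z;m^{-1/2})\subset D$, so we may apply \eqref{point} to
$u=K_{m,n}(\cdot,w)-G$. It shows that the left side of \eqref{exp} is $\calO(1/m)$
along our sequence. This contradiction proves the theorem. \hfill$\qed$

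\begin{thebibliography}{99}

\bibitem{AHM} Ameur, Y., Hedenmalm, H., Makarov, N., \textit{Berezin transform in
polynomial Bergman spaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1533--1584.
Theorem numbers refer to arXiv:0807.0369.

\bibitem{AHM2} Ameur, Y., Hedenmalm, H., Makarov, N., \textit{Random normal matrices
and Ward identities}, Ann. Probab. \textbf{43} (2015), 1157--1201.

\bibitem{B1} Berman, R., \textit{Bergman kernels for weighted polynomials and
weighted equilibrium measures of $\C^n$}, Indiana Univ. Math. J. \textbf{58} (2009),
1921--1946.

\bibitem{B2} Berman, R., \textit{Determinantal point processes and fermions on
polarized complex manifolds: bulk universality}, arXiv:0811.3341.

\bibitem{BBS} Berman, R., Berndtsson, B., Sj\"ostrand, J., \textit{A direct approach
to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46}
(2008), 197--217.

\bibitem{CW} Cronvall, J., Wennman, A., \textit{A direct approach to soft and hard
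edge universality for random normal matrices}, arXiv:2511.18628.

\bibitem{HK} Hayman, W. K., Kennedy, P. B., \textit{Subharmonic functions}, Vol. I,
Academic Press, 1976.

\bibitem{PV} Pritsker, I. E., Varga, R. S., \textit{Weighted polynomial approximation
in the complex plane}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997),
38--44.

\bibitem{Ti} Tian, G., \textit{On a set of polarized K\"ahler metrics on algebraic
manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{To} Totik, V., \textit{Weighted approximation with varying weight}, Lecture
Notes in Math. 1569, Springer, 1994.

\end{thebibliography}

\end{document}
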